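\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Improving interior estimates to Harnack inequalities\\ up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Schr\"odinger operators on a bounded domain whose boundary has
components of several codimensions, assuming that the ground state behaves like
a power of the distance to each component. For these operators Filippas, Moschini
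and Tertikas proved a parabolic Harnack inequality up to the boundary. We deduce
it directly from the classical interior estimates for uniformly parabolic
equations. The only weighted inequality needed is a Hardy inequality in a thin
boundary layer, obtained by one integration by parts. We also give complete proofs
of the accompanying Sobolev inequality and two sided heat kernel estimates.

\smallskip
\noindent{\bf AMS Subject Classification:} 35K65, 26D10 (35K08, 35B45).\\
{\bf Keywords:} Parabolic Harnack inequality, singular potential, ground state,
Hardy inequality, Carleson estimate, heat kernel.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, let
$V\in L^1_{loc}(\Omega)$, and let $a(x)$ be a measurable symmetric matrix with
$C_0|\xi|^2\le a(x)\xi\cdot\xi\le C_0^{-1}|\xi|^2$. Suppose that the operator
$\mathcal L=-\dv(a\nabla\,\cdot\,)-V$ satisfies the $L^2$ estimate
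\begin{equation}\label{L2}
\lambda_1:=\inf_{u\in C_0^\infty(\Omega)}\frac{Q[u]}{\int_\Omega u^2dx}>-\infty,
\qquad Q[u]:=\int_\Omega(a\nabla u\cdot\nabla u-Vu^2)\,dx .
\end{equation}
Filippas, Moschini and Tertikas \cite{FMT2} showed that \eqref{L2}, together with
two sided bounds on the ground state $\phi_1$, implies a parabolic Harnack
inequality up to $\partial\Omega$. Our purpose is to give a simpler proof of their
theorem.

Division by $\phi_1$ turns $u_t=-\mathcal Lu$ into an equation with the weight
$\phi_1^2$, which may vanish or blow up at the boundary. In \cite{FMT2} a local
Poincar\'e inequality is proved for this weight, separately in codimension one, in
codimension $n$ and in between. A local Moser inequality is derived from weighted
Sobolev inequalities. Then the whole of Moser's scheme is run in the weighted
setting, as in \cite{FMT1}. The later work \cite{BGT} follows the same plan. The
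general theory of Grigor'yan, Saloff-Coste and Sturm (see \cite{GSC,SC2,St}), which
is applied to Dirichlet problems in \cite{GySC,LSC}, likewise needs a weighted
Poincar\'e inequality on boundary balls, followed by the theorem that doubling and
Poincar\'e imply Harnack.

None of these steps is needed here. We quote Moser's theorem only on balls where
the weight is comparable to a constant. That much is already contained in the
statement to be proved. To reach the boundary we subtract from a solution its
interior upper bound. The positive part of the difference lives in a thin layer,
where Hardy's inequality has a small constant. Its mean square is therefore small
on a smaller cylinder, and a geometric series gives a pointwise bound
(Proposition~\ref{mean}). Both halves of the Harnack inequality follow from this
bound.

The closest earlier argument that we know is De Silva and Savin's proof of the
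boundary Harnack principle \cite{DS1,DS2}. They too split a cylinder into a thin
layer and an interior part, an idea related to Landis's growth lemma in narrow
domains \cite{La}. Their operators are uniformly elliptic up to the boundary, so
they can control the layer by the weak Harnack inequality. For the weight $\phi_1^2$
such an estimate is what has to be proved, and Proposition~\ref{mean} is our
substitute for it. The step from there to the upper bound is the usual argument for
Carleson estimates \cite{CFMS,Sa,DS2}, written with a weighted supremum as in
\cite{KS}.

We now fix the setting, which is that of \cite{FMT2}. The boundary $\partial\Omega$
is a finite disjoint union of compact $C^2$ submanifolds without boundary. The union
of those of codimension $k$ is $\Gamma_k$, $k=1,\dots,n$, so $\Gamma_n$ is a finite
set. We write $d_k=\dist(\cdot,\Gamma_k)$ and $d=\dist(\cdot,\partial\Omega)$.
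Indices with $\Gamma_k=\emptyset$ are ignored. We assume that there is
$\phi_1\in H^1_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$ such that
\begin{equation}\label{gs}
\mathcal L\phi_1=\lambda_1\phi_1\ \text{ weakly in }\Omega,\qquad
c_1\prod_{k=1}^nd_k^{\alpha_k}\le\phi_1\le c_2\prod_{k=1}^nd_k^{\alpha_k},
\end{equation}
with $c_1,c_2>0$. Assumptions \eqref{L2} and \eqref{gs} are in force throughout.
Constants $C,c>0$, and those implicit in the comparability sign $\sim$, may depend
on $\Omega,C_0,c_1,c_2,\lambda_1$ and the $\alpha_k$.

We state the three results of \cite{FMT2} in their original order.

\begin{theorem}[Sobolev type inequality]\label{sobolev}
Let $2<q\le\frac{2n}{n-2}$ if $n\ge3$, let $2<q<\infty$ if $n=2$, and suppose that
\begin{equation}\label{alq}
\alpha_k>-\frac{k-2}{2}-(n-k)\frac{q-2}{2(q+2)},\qquad k=1,\dots,n .
\end{equation}
For each $\lambda>0$ there is $c>0$, depending also on $q$ and $\lambda$, such that
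\[
Q[u]+(\lambda-\lambda_1)\int_\Omega u^2dx\ge
c\Big(\int_\Omega d^{\frac{q(n-2)-2n}{2}}|u|^q\,dx\Big)^{2/q},
\qquad u\in C_0^\infty(\Omega).
\]
\end{theorem}

For the parabolic results the condition on the exponents is
\begin{equation}\label{al}
\alpha_k\ge-\frac{k-2}{2},\quad\text{that is,}\quad k+2\alpha_k\ge2,
\qquad k=1,\dots,n .
\end{equation}
Let $d\mu=\phi_1^2\,dx$ on $\Omega$. For open $U\subset\Omega$, let $H^1(U;\mu)$ be
the space of $f\in H^1_{loc}(U)$ with $f,|\nabla f|\in L^2(U;\mu)$. If $I$ is an open
interval, a \emph{solution} in $U\times I$ is a function
$v\in C^1(I;L^2(U;\mu))\cap C^0(I;H^1(U;\mu))$ such that
\begin{equation}\label{eq}
\int_U(v_t\,\psi+a\nabla v\cdot\nabla\psi)\,d\mu=0,
\qquad \psi\in C_0^\infty(U),\ t\in I .
\end{equation}
We say that $u$ solves $u_t=-\mathcal Lu$ if $v=e^{\lambda_1t}u/\phi_1$ is a
solution. This is the notion used in \cite{FMT2}. The main theorem is the following.

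\begin{theorem}[Parabolic Harnack inequality up to the boundary]\label{harnack}
Assume \eqref{al} and let $K\ge1$. There are $R=R(\Omega)>0$ and a constant $C_H$,
which depends also on $K$, with the following property. Let $0<r<R$, let
$E\subset\Omega$ be connected with diameter at most $Kr$, and let $U\subset\Omega$ be
an open set containing $\{y\in\Omega:\dist(y,E)<r/K\}$. If $u\ge0$ solves
$u_t=-\mathcal Lu$ in $U\times(0,r^2)$, then
\begin{equation}\label{H}
\sup_{E\times(\frac{r^2}4,\frac{r^2}2)}u\prod_{k=1}^nd_k^{-\alpha_k}
\le C_H\inf_{E\times(\frac{3r^2}4,r^2)}u\prod_{k=1}^nd_k^{-\alpha_k}.
\end{equation}
In particular \eqref{H} holds, uniformly in $x\in\Omega$, with
$E=B(x,r/2)\cap\Omega$ and $U=B(x,r)\cap\Omega$.
\end{theorem}

In \cite{FMT2} the inequality is stated for $E=\mathcal B(x,r/2)\cap\Omega$ and
$U=\mathcal B(x,r)\cap\Omega$. There $\mathcal B(x,r)$ is a Euclidean ball or, near
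$\Gamma_k$ with $k<n$, a box of size $r$ in coordinates that flatten $\Gamma_k$.
These pairs are covered by Theorem~\ref{harnack}: the charts are bi-Lipschitz, and a
box stays connected when it is cut by a half space or when a subspace of codimension
at least two is removed. (When the smaller set is a ball and the larger one a box, we
take the box centered at $x$ and the chart close to an isometry. Some such convention
is implicit in \cite{FMT2}, since the smaller set must lie well inside the larger
one.)

Finally, let $h(t,x,y)$ be the heat kernel of $\mathcal L$, that is, of the operator
associated with the closure of $Q$.

\begin{theorem}[Sharp heat kernel estimates]\label{heat}
Assume \eqref{al} and put
\[
\Phi(t,x,y)=t^{-n/2}\prod_{k=1}^n\Big(1+\frac{\sqrt t}{d_k(x)}\Big)^{-\alpha_k}
\Big(1+\frac{\sqrt t}{d_k(y)}\Big)^{-\alpha_k}.
\]
There are $T>0$ and $0<C_1\le C_2$ such that, for all $x,y\in\Omega$,
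\[
C_1\Phi(t,x,y)\,e^{-C_2|x-y|^2/t}\le h(t,x,y)\le
C_2\Phi(t,x,y)\,e^{-C_1|x-y|^2/t},\qquad 0<t\le T,
\]
and $h(t,x,y)\sim e^{-\lambda_1t}\prod_kd_k^{\alpha_k}(x)\,d_k^{\alpha_k}(y)$ for
$t\ge T$.
\end{theorem}

The new argument is the proof of Theorem~\ref{harnack}, which does not use
Theorem~\ref{sobolev}. The other two theorems are proved by known methods, and are
included so that nothing has to be quoted from \cite{FMT2}.

Section 2 contains the Hardy inequality, the proof of Theorem~\ref{sobolev} and the
elementary properties of $\mu$. Theorem~\ref{harnack} is proved in Section 3 and
Theorem~\ref{heat} in Section 4. The Appendix recalls the standard geometric facts
that we use.

\section{From the $L^2$ estimate to Hardy and Sobolev inequalities}

Write $\Gamma_k^s=\{x\in\Omega:d_k(x)<s\}$. There are $\delta_0>0$ and $L\ge1$,
depending only on $\Omega$, such that the sets $\Gamma_k^{\delta_0}$ are disjoint and
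the following hold (see the Appendix).
\begin{itemize}
\item[(G1)] In $\Gamma_k^{\delta_0}$ the function $d=d_k$ is $C^2$, $|\nabla d|=1$ and
$|d\Delta d-(k-1)|\le d/\delta_0$. Also $d(x+s\nabla d(x))=d(x)+s$ for
$0\le s<\delta_0-d(x)$.
\item[(G2)] $|B(x,r)\cap\Gamma_k^s|\le Cr^{n-k}s^k$ for $0<r,s\le\delta_0$.
\item[(G3)] Any $y,z\in\Omega$ are joined in $\Omega$ by a curve of length at most
$L|y-z|$. If $|y-z|\le\delta_0$, then $L$ may be replaced by $3/2$.
\end{itemize}
Note that $\phi_1\sim d^{\alpha_k}$ in $\Gamma_k^{\delta_0}$. We set $R=\delta_0/10$.

The next inequality is well known; compare \cite{FMaT}.

\begin{lemma}[Hardy inequality]\label{hardy}
Let $b\ne-k$ and $\delta=\delta_0\min\{1,|b+k|/2\}$. If $g\in W^{1,1}$ has compact
support in $\Gamma_k^\delta$, then
\[
\int d^{b}|g|\,dx\le\frac2{|b+k|}\int d^{b+1}|\nabla g|\,dx .
\]
\end{lemma}

\begin{proof}
We have $\dv(d^{b+1}\nabla d)=(b+1+d\Delta d)\,d^b$. By (G1), the factor in
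parentheses differs from $b+k$ by at most $|b+k|/2$ in $\Gamma_k^\delta$. Multiply by
$|g|$ and integrate by parts.
\end{proof}

We shall use twice the pointwise identity
\begin{equation}\label{alg}
a\nabla g\cdot\nabla(\eta^2g)
=a\nabla(\eta g)\cdot\nabla(\eta g)-g^2\,a\nabla\eta\cdot\nabla\eta .
\end{equation}
For $u\in C_0^\infty(\Omega)$, the function $u^2/\phi_1$ is bounded, compactly
supported and in $H^1$. By mollification it may be used as a test function in
\eqref{gs}. Then \eqref{alg}, with $g=\phi_1$ and $\eta=u/\phi_1$, gives the ground
state representation
\begin{equation}\label{gsr}
Q[u]-\lambda_1\int_\Omega u^2dx=\cE[u/\phi_1],\qquad
\cE[f]:=\int_\Omega a\nabla f\cdot\nabla f\,d\mu .
\end{equation}

The proof of Theorem~\ref{sobolev} is Maz'ya's $L^1$ method \cite{Ma}, as in
\cite{FMaT,FMT2}. Cutting off at the start removes the trace estimates of
\cite{FMT2}.

\begin{proof}[Proof of Theorem~\ref{sobolev}]
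By \eqref{gsr} it suffices to bound
$(\int d^{q(n-2)/2-n}\phi_1^q|f|^qdx)^{1/q}$ by $C\|f\|_{H^1(\Omega;\mu)}$, for
bounded $f\in H^1$ with compact support in $\Omega$. For $f$ supported at a fixed
distance from $\partial\Omega$ this is the ordinary Sobolev inequality. By a Lipschitz
partition of unity, we may therefore suppose that $f$ is supported in one
$\Gamma_k^\delta$, with $\delta$ fixed and small. Put
\[
\theta=\frac{n(q-2)}{2q}\in(0,1],\qquad\beta=\alpha_k-1+\theta,\qquad
\gamma=\alpha_k+\frac{\beta q}2,\qquad g=d^\gamma|f|^{1+q/2}.
\]
We must show that $J=\int d^{\beta q}|f|^qdx$ satisfies
$J^{1/q}\le C\|d^{\alpha_k}\nabla f\|_2$, with norms taken for Lebesgue measure.

The equation $\gamma-1=-k$ is equivalent to equality in \eqref{alq}, so it does not
hold. Lemma~\ref{hardy} with $b=\gamma-1$, followed by the Cauchy--Schwarz inequality,
gives
\[
\|g/d\|_1+\|\nabla g\|_1\le C\int d^\gamma|f|^{q/2}|\nabla f|\,dx
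\le CJ^{1/2}\|d^{\alpha_k}\nabla f\|_2 .
\]
By H\"older's inequality and the Sobolev inequality in $W^{1,1}$,
\[
J^{\frac12+\frac1q}=\|d^{\theta-1}g\|_{\frac{2q}{q+2}}
\le\|g/d\|_1^{1-\theta}\,\|g\|_{\frac n{n-1}}^\theta
\le C\big(\|g/d\|_1+\|\nabla g\|_1\big).
\]
Combine the two estimates and divide by $J^{1/2}$.
\end{proof}

From now on we assume \eqref{al}. Set
\[
\cV(x,r)=r^n\prod_{k=1}^n(d_k(x)+r)^{2\alpha_k}.
\]
This quantity changes by a bounded factor if $r$ is doubled or if $x$ is moved by at
most $r$.

\begin{lemma}[Volume estimate]\label{volume}
For $x\in\Omega$, $0<r\le R$ and $0<\eps\le1$,
\[
\mu(B(x,r))\sim\cV(x,r),\qquad
\mu\big(B(x,r)\cap\{d<\eps r\}\big)\le C\eps^2\,\cV(x,r).
\]
\end{lemma}

\begin{proof}
If $d(x)\ge2r$, then $d_k\sim d_k(x)+r$ on the ball and the second set is empty.
Otherwise $B(x,r)\cap\Omega\subset\Gamma_k^{3r}$ for some $k$, and
$\cV(x,r)\sim r^{n+2\alpha_k}$. Summing (G2) over dyadic layers we get, for $s\le3r$,
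\[
\mu\big(B(x,r)\cap\{d<s\}\big)\le Cr^{n-k}\sum_{j\ge0}(2^{-j}s)^{k+2\alpha_k}
\le Cr^{n-k}s^{k+2\alpha_k}.
\]
By \eqref{al} this gives both upper bounds. For the lower bound, use the ball of radius
$r/4$ about $x+\frac r2\nabla d(x)$.
\end{proof}

\begin{lemma}[Density and thin layers]\label{layer}
Let $f\in H^1(\Omega;\mu)$.
\begin{itemize}
\item[(i)] In $H^1(\Omega;\mu)$, $f$ is a limit of functions that have compact support
in $\Omega$ and vanish wherever $f$ does. In particular $C_0^\infty(\Omega)$ is dense.
\item[(ii)] If $0<s\le R$ and $f=0$ on $\{d\ge s\}$, then
$\int f^2d\mu\le Cs^2\int|\nabla f|^2d\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By truncation we may take $f$ bounded. As in \cite{FMT2} we use a logarithmic
cutoff, $\chi_j=\min\{1,(2+j^{-1}\ln d)_+\}$. Lemma~\ref{volume} and a finite covering
give $\mu(\{d<s\})\le Cs^2$. So each of the $j$ layers $e^{-i-1}\le d<e^{-i}$,
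$j\le i<2j$, contributes at most $Cj^{-2}$ to $\int|\nabla\chi_j|^2d\mu$. This integral
therefore tends to $0$, and $\chi_jf\to f$. Compactly supported functions can be
mollified, since $\phi_1$ is locally bounded above and below.

(ii) By (i) we may take $f$ compactly supported. In each $\Gamma_k^{\delta_0}$ apply
Lemma~\ref{hardy} with $b=2\alpha_k$ and $g=f^2$. This gives
$\int f^2d\mu\le Cs\int|f||\nabla f|\,d\mu$, and the Cauchy--Schwarz inequality
finishes the proof.
\end{proof}

\section{From interior estimates to the Harnack inequality}

The only regularity result that we quote is Moser's interior theorem \cite{Mo}. For the
version with a bounded density $w$ see \cite{SC1}, and also \cite{PE}.

\begin{theorem}[Classical interior estimates]\label{moser}
Let $w=w(x)$ be measurable with $1\le w\le\Lambda$, and let $v$ be a weak solution of
$wv_t=\dv(wa\nabla v)$ in $B(y,2\tau)\times I$. Then $v$ has a continuous
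representative, and the following hold.
\begin{itemize}
\item[(a)] If $[s-\tau^2,s]\subset I$, then
$v(y,s)\le C\big(\tau^{-n-2}\int_{s-\tau^2}^s\int_{B(y,\tau)}v_+^2\,dx\,dt\big)^{1/2}$.
\item[(b)] If $v\ge0$, $[s-\tau^2,t]\subset I$, $\theta\tau^2\le t-s\le\tau^2$ and
$|z-y|\le\tau$, then $v(y,s)\le H_\theta\,v(z,t)$.
\end{itemize}
Here $C$ depends only on $n,C_0,\Lambda$, and $H_\theta>1$ depends only on these and on
$\theta\in(0,1]$.
\end{theorem}

We apply this to solutions of \eqref{eq} only with $\tau\le d(y)/4$. In that case
$\phi_1\sim\prod_kd_k^{\alpha_k}(y)$ on $B(y,2\tau)$, so the constants do not depend on
$y$ or $\tau$.

Let $v$ be a solution in $U\times I$, let $m\in\R$ and put $f=(v-m)_+$. Let $\eta$ be
smooth on $\R^n\times I$, with $\Omega\cap\operatorname{supp}\eta(\cdot,t)\subset U$. By
Lemma~\ref{layer}(i) we may take $\psi=\eta^2f$ in \eqref{eq}, although $\eta$ need not
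vanish on $\partial\Omega$. With \eqref{alg} this gives the energy identity
\begin{equation}\label{energy}
\frac12\frac d{dt}\int(\eta f)^2d\mu+\cE[\eta f]
=\int f^2\,(a\nabla\eta\cdot\nabla\eta+\eta\eta_t)\,d\mu .
\end{equation}

For $X=(x,t)$ and $Y=(y,s)$ in $\Omega\times\R$, put
$|X-Y|=\max\{|x-y|,|t-s|^{1/2}\}$ and
\[
\cN_\rho(X)=\{Y\in\Omega\times\R:|X-Y|<\rho\},\qquad
\cC_\rho(X)=\cN_\rho(X)\cap\{s\le t\}.
\]
A solution in one of these cylinders means a solution in
$(B(x,\rho)\cap\Omega)\times I$, where $I$ contains the closure of the time interval of
the cylinder.

The following proposition is the main step.

\begin{proposition}[Mean value inequality up to the boundary]\label{mean}
Let $0<\rho\le R$ and let $v$ be a solution, of any sign, in $\cC_\rho(X)$. Then
\[
v(X)\le C\,A(v,\rho),\qquad\text{where}\quad
A(v,\rho)^2=\frac1{\rho^2\,\cV(x,\rho)}\iint_{\cC_\rho(X)}v_+^2\,d\mu\,dt .
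\]
\end{proposition}

\begin{proof}
All cylinders have vertex $X$. Let $0<\eps\le1/2$. If $(y,s)\in\cC_{\rho/2}$ and
$d(y)\ge\eps\rho$, then $d_k(y)\le d_k(x)+\rho\le(1+2/\eps)\,d_k(y)$ for all $k$. So
Theorem~\ref{moser}(a) with $\tau=\eps\rho/4$ gives
\begin{equation}\label{int}
v\le m:=C_\eps A(v,\rho)\qquad\text{on }\cC_{\rho/2}\cap\{d\ge\eps\rho\}.
\end{equation}
Thus $f=(v-m)_+$ vanishes on this set, and $f\le v_+$.

Take a smooth cutoff $0\le\eta\le1$ which equals $1$ on $\cC_{\rho/4}$, is supported in
$B(x,\rho/2)\times(t-\rho^2/4,\infty)$, and satisfies
$|\nabla\eta|^2+|\eta_t|\le C\rho^{-2}$. Apply Lemma~\ref{layer}(ii) to $\eta f$ at each
time up to $t$, and then integrate \eqref{energy} in time:
\[
\iint_{\cC_{\rho/4}}f^2\,d\mu\,dt
\le C\eps^2\rho^2\iint_{\cC_{\rho/2}}|\nabla(\eta f)|^2\,d\mu\,dt
\le C\eps^2\iint_{\cC_\rho}v_+^2\,d\mu\,dt .
\]
Here $C$ does not depend on $\eps$. We can therefore fix $\eps$, independently of $v$,
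$X$ and $\rho$, so that
\begin{equation}\label{half}
A(v-m,\rho/4)\le\tfrac12A(v,\rho).
\end{equation}

Since $v-m$ is again a solution, the step can be repeated. Put $\rho_j=4^{-j}\rho$,
$v_0=v$ and $v_{j+1}=v_j-C_\eps A(v_j,\rho_j)$. By \eqref{half},
$A(v_j,\rho_j)\le2^{-j}A(v,\rho)$. As soon as $\eps\rho_j\le d(x)$, estimate \eqref{int}
gives $v_{j+1}(X)\le0$. Hence
\[
v(X)\le C_\eps\sum_{j\ge0}A(v_j,\rho_j)\le2C_\eps A(v,\rho).\qedhere
\]
\end{proof}

Applying the proposition to $v-m$ and using Lemma~\ref{volume}, we see that the values
of a solution in a thin layer have little influence.

\begin{corollary}\label{thin}
There is $C_*\ge1$ with the following property. Let $0<\rho\le R$, $0<\eps\le1$,
$m\in\R$ and $M\ge0$. Let $v$ be a solution in $\cC_\rho(X)$ such that $v\le m+M$ in
$\cC_\rho(X)$ and $v\le m$ in $\cC_\rho(X)\cap\{d\ge\eps\rho\}$. Then
$v(X)\le m+C_*\eps M$.
\end{corollary}

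For the rest of this section we fix
\[
N=\frac{\ln H_1}{\ln(5/4)},\qquad \eps=\frac1{2^{N+1}C_*}.
\]

\begin{lemma}[Comparison with interior values]\label{compare}
Let $0<\rho\le R$.
\begin{itemize}
\item[(i)] If $v\ge0$ is a solution in $\cC_\rho(X)$, then
$v(X)\ge\frac12\inf_{\cC_\rho(X)\cap\{d\ge\eps\rho\}}v$.
\item[(ii)] If $v\ge0$ is a solution in $\cN_{3\rho}(X)$, then
$v(X)\le C\sup_{\cN_{3\rho}(X)\cap\{d\ge\rho\}}v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Call the infimum $m$. Corollary~\ref{thin}, applied to $-v$, gives
$-v(X)\le-m+C_*\eps m\le-m/2$.

(ii) Call the supremum $M$. We first claim that
\begin{equation}\label{growth}
v(Y)\le H_1\max\{1,\rho/d(y)\}^N M,\qquad Y=(y,s)\in\cN_\rho(X).
\end{equation}
This is clear if $d(y)\ge\rho$. Otherwise start from $Y_0=Y$ and move along the normal:
\[
\tau_j=d(y_j)/4,\qquad Y_{j+1}=\big(y_j+\tau_j\nabla d(y_j),\ s_j+\tau_j^2\big).
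\]
Then $d(y_j)=(5/4)^jd(y)$. Stop at the first $J$ with $d(y_J)\ge\rho$. Since
$\sum_{j<J}\tau_j<5\rho/4$ and each $\tau_j<\rho/4$, all the cylinders involved lie in
$\cN_{3\rho}(X)$. Theorem~\ref{moser}(b) gives $v(Y)\le H_1^JM$, and \eqref{growth}
follows because $(5/4)^{J-1}<\rho/d(y)$.

Now put $\sigma(Y)=\rho-|X-Y|$ and $S=\sup_{\cN_\rho(X)}\sigma^Nv$. By
Proposition~\ref{mean} in the cylinders $\cC_\rho(Y)\subset\cN_{2\rho}(X)$, $S$ is
finite. Fix $Y\in\cN_\rho(X)$ and write $\sigma=\sigma(Y)$. On $\cC_{\sigma/2}(Y)$ we have
$v\le(2/\sigma)^NS$. On the part of this cylinder where $d\ge\eps\sigma/2$, estimate
\eqref{growth} gives $v\le H_1(2\rho/(\eps\sigma))^NM$. By Corollary~\ref{thin},
\[
\sigma^Nv(Y)\le H_1(2\rho/\eps)^NM+C_*\eps\,2^NS=H_1(2\rho/\eps)^NM+\tfrac12S .
\]
Taking the supremum over $Y$, we get $\rho^Nv(X)\le S\le2H_1(2\rho/\eps)^NM$.
\end{proof}

It remains to join two interior points by a chain of interior balls.

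\begin{proof}[Proof of Theorem~\ref{harnack}]
Let $v=e^{\lambda_1t}u/\phi_1$. By \eqref{gs} it suffices to show that
$v(y,s)\le Cv(z,t)$ whenever $y,z\in E$, $r^2/4<s<r^2/2$ and $3r^2/4<t<r^2$. In this proof
constants may depend on $K$. Put $\rho=r/(10LK)$ and $\ell=\eps\rho$. By
Lemma~\ref{compare} it is enough to prove that
\[
v(y',s')\le Cv(z',t')\quad\text{if}\quad(y',s')\in\cN_{3\rho}(y,s),\quad
(z',t')\in\cC_\rho(z,t),\quad d(y'),\,d(z')\ge\ell .
\]
For such points $s'>r^2/8$ and $t'-s'>r^2/8$.

Add to $E$ the curves from $y$ to $y'$ and from $z$ to $z'$ given by (G3). Let $G$ be the
image of the resulting connected set under the map
$x\mapsto x+(\ell-d(x))_+\nabla d(x)$. This map is continuous on $\Omega$, fixes
$\{d\ge\ell\}$ and moves points by at most $\ell$. So $G$ is a connected subset of
$\{d\ge\ell\}$ that contains $y'$ and $z'$ and lies within $3L\rho+\ell$ of $E$. With
$\tau=\ell/4$, we have $B(p,2\tau)\subset U$ for every $p\in G$.

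Since $\tau\sim r$, the set $G$ is covered by at most $C$ open balls of radius $\tau/2$
centered in $G$. By connectedness there are points $p_0=y',p_1,\dots,p_J=z'$ of $G$ with
$|p_{i+1}-p_i|\le\tau$ and $J\le C$. Repeating points if necessary, we may also assume
that $J\ge r^2/\tau^2$. Then the time step $(t'-s')/J$ lies between $c\tau^2$ and
$\tau^2$, and $J$ applications of Theorem~\ref{moser}(b) give $v(y',s')\le Cv(z',t')$.

For the last assertion, take $K=4$ and let $E$ be the union of the curves, of length less
than $3r/4$, that join $x$ to the points of $B(x,r/2)\cap\Omega$ by (G3).
\end{proof}

\section{Application to heat kernel estimates}

The arguments of this section are standard; see \cite{D,SC2}. The exponential weights in
Step II are due to Davies. Norms and inner products are those of $L^2(\Omega;\mu)$.

\begin{proof}[Proof of Theorem~\ref{heat}]
\emph{Step I: Reduction to the weighted kernel.} The form $\cE$ on $H^1(\Omega;\mu)$ is a
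Dirichlet form with $\cE[1]=0$. Its semigroup $P_t$ is therefore positivity preserving,
and $P_t1=1$. The functions $u/\phi_1$, $u\in C_0^\infty(\Omega)$, form a core. Indeed,
$C_0^\infty(\Omega)$ is dense by Lemma~\ref{layer}(i), and if $f\in C_0^\infty(\Omega)$
and $u_j$ are mollifications of $\phi_1f$, then $u_j/\phi_1\to f$ in $H^1(\Omega;\mu)$. By
\eqref{gsr}, $e^{-t\mathcal L}u=e^{-\lambda_1t}\phi_1P_t(u/\phi_1)$.

For $f\in L^2(\Omega;\mu)$, the spectral theorem shows that $P_tf$ is a solution in
$\Omega\times(0,\infty)$. By Proposition~\ref{mean},
$P_tf(x)=\langle k_{t,x},f\rangle$ for some $k_{t,x}\in L^2(\Omega;\mu)$. So $P_t$ has the
symmetric kernel $p_t(x,y)=\langle k_{t/2,x},k_{t/2,y}\rangle\ge0$. It is a solution in
each variable, because $p_t(x,\cdot)=P_{t-s}k_{s,x}$ for $0<s<t$. We have
\[
h(t,x,y)=e^{-\lambda_1t}\phi_1(x)\phi_1(y)\,p_t(x,y).
\]
By \eqref{gs}, the small time estimate is equivalent to
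\begin{equation}\label{gauss}
c\,e^{-C|x-y|^2/t}\le\sqrt{\cV(x,\sqrt t)\,\cV(y,\sqrt t)}\;p_t(x,y)
\le Ce^{-c|x-y|^2/t},\qquad0<t\le T .
\end{equation}
We take $T$ so small that all radii below are less than $R$. Once \eqref{gauss} is known,
we have $p_T\sim1$. Then $p_t(x,\cdot)=P_{t-T}\,p_T(x,\cdot)\sim1$ for $t\ge T$, which is
the large time estimate.

\smallskip
\emph{Step II: The upper bound.} Let $\xi\in\R^n$, $\eta(z)=e^{\xi\cdot(z-x)}$ and
$f\ge0$. By \eqref{energy} and Gronwall's lemma,
$\|\eta P_sf\|\le e^{C|\xi|^2s}\|\eta f\|$. On $B(x,\sqrt t)$ we have
$\eta^{-1}\le e^{1+|\xi|^2t}$. So Proposition~\ref{mean} with $\rho=\sqrt t/2$ gives
$P_tf(x)\le C\cV(x,\sqrt t)^{-1/2}e^{C|\xi|^2t}\|\eta f\|$. By duality,
\[
\|e^{-\xi\cdot(\,\cdot\,-x)}p_t(x,\cdot)\|\le C\,\cV(x,\sqrt t)^{-1/2}e^{C|\xi|^2t}.
\]
Use this at time $t/2$ for $(x,\xi)$ and for $(y,-\xi)$. The Cauchy--Schwarz inequality
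yields
\[
\sqrt{\cV(x,\sqrt t)\,\cV(y,\sqrt t)}\;p_t(x,y)\le Ce^{C|\xi|^2t-\xi\cdot(x-y)} .
\]
Now take $\xi=(x-y)/(2Ct)$.

\smallskip
\emph{Step III: The lower bound.} If $v\ge0$ is a solution in $\Omega\times(0,\infty)$,
then
\begin{equation}\label{chain}
v(z,t/2)\le e^{C(1+|y-z|^2/t)}\,v(y,t),\qquad y,z\in\Omega,\quad 0<t\le T .
\end{equation}
To see this, let $J$ be the least integer greater than $4L^2|y-z|^2/t$ and put
$r^2=t/J$. Divide the curve of (G3) into $J$ arcs of length less than $r/2$, and apply
Theorem~\ref{harnack} for balls $J$ times, with time step $r^2/2$.

Next let $r=\kappa\sqrt t$ and $\zeta(z)=(1-|z-x|/r)_+$. By Lemma~\ref{volume},
$\|\zeta\|^2\sim\int\zeta\,d\mu\sim\cV(x,r)$ and $\cE[\zeta]\le Cr^{-2}\cV(x,r)$. For a
large fixed $\kappa$, the spectral theorem and the inequality $e^{-s}\ge1-s$ give
\[
\langle P_{t/4}\zeta,\zeta\rangle\ge\|\zeta\|^2-\tfrac t4\,\cE[\zeta]\ge c\,\cV(x,r).
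\]
Hence $p_{t/4}(z,z')\ge c/\cV(x,\sqrt t)$ for some $z,z'\in B(x,r)\cap\Omega$. Applying
\eqref{chain} in each variable in turn,
\[
\frac c{\cV(x,\sqrt t)}\le p_{t/4}(z,z')\le C\,p_{t/2}(x,z')
\le Ce^{C|x-y|^2/t}\,p_t(x,y).
\]
Exchange $x$ and $y$ and take the geometric mean. This proves \eqref{gauss}.
\end{proof}

\section{Appendix}

We recall why (G1)--(G3) hold. Near $\Gamma_k$ the nearest point projection $\pi$ onto
$\Gamma_k$ is $C^1$ and is constant along normal segments, and $d\nabla d=x-\pi(x)$; see
\cite{F,AS}. Taking the divergence gives $1+d\Delta d=n-\operatorname{tr}D\pi$. The
nonzero eigenvalues of $D\pi$ are $(1+\kappa_id)^{-1}$, $i=1,\dots,n-k$, where the
principal curvatures $\kappa_i$ are bounded. So $d\Delta d=k-1+O(d)$, which gives (G1).

Near each point of $\Gamma_k$ there is a $C^1$ chart, with bi-Lipschitz constant as close
to $1$ as we wish, that takes $\Gamma_k$ to a subspace of codimension $k$. Finitely many
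charts suffice, and (G2) follows.

If $k=1$, the chart takes $\Omega$ locally to a half space, because a compact hypersurface
separates $\R^n$ and $\Omega$ is connected. If $k\ge2$, it takes $\Omega$ locally to the
complement of the subspace. In both models two points are joined by curves of length
arbitrarily close to their distance. This gives (G3) for nearby points. A finite covering
of the connected set $\Omega$ then shows that any two points are joined by a curve of
uniformly bounded length, and (G3) follows in general.

\end{document}
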